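\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\chain}{{\mathcal{C}}}
\newcommand{\lat}{{\mathcal{L}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Small Presentations of H\"{o}lder-Brascamp-Lieb Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gressman showed that the H\"{o}lder-Brascamp-Lieb constant is finite exactly when the data have a valid presentation, which is a weighted directed graph of subspaces. His bound for the size of the graph is exponential in the dimension. We show that for $N$ maps on a space of dimension $n$, and for arbitrary real exponents, $Nn^2/4+n+1$ vertices suffice, and that the graph can be generated from a single weighted flag. We also show that the optimal bound is $Nn$, up to an absolute constant factor, whenever $N$ is sufficiently large in terms of $n$. The same order is optimal for all $N$ and $n$ among data whose exponents all equal the reciprocal of one integer.
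\end{abstract}

\section{Introduction}
Let $H$ be a real Hilbert space of finite dimension $n \geq 1$, let $\pi_1,\ldots,\pi_N$ be linear maps from $H$ to real Hilbert spaces, and let $\tau_1,\ldots,\tau_N$ be nonnegative real numbers. The H\"{o}lder-Brascamp-Lieb constant of these data is the least $C \in [0,\infty]$ for which
\begin{equation} \int_{H} \prod_{i=1}^N [f_i(\pi_i(x))]^{\tau_i} dx \leq C \prod_{i=1}^N \left[ \int_{\pi_i(H)} f_i \right]^{\tau_i} \label{hbl} \end{equation}
for all nonnegative measurable $f_i$. Throughout, we write $K_i := \ker \pi_i$ and $r_i := \dim \pi_i(H)$, and $|\tau|$ denotes the sum of the entries of a nonnegative vector $\tau$.

Bennett, Carbery, Christ, and Tao \cite{bcct2008,bcct2010} proved that $C < \infty$ if and only if
\begin{equation} \dim V \leq \sum_{i=1}^N \tau_i \dim \pi_i(V) \label{dimcond} \end{equation}
for every subspace $V \subset H$ and
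\begin{equation} n = \sum_{i=1}^N \tau_i r_i. \label{scaling} \end{equation}
Valdimarsson \cite{valdimarsson} showed that \eqref{dimcond} need only be tested on the lattice $\lat$ generated by $\{0\}$, $H$, and the $K_i$ under sums and intersections, but this lattice is often infinite. Thus the criterion gives short proofs that $C = \infty$, but not that $C < \infty$. Building on the factorization method of Carbery, H\"{a}nninen, and Valdimarsson \cite{chv}, Gressman \cite{gressman} introduced the following finite certificates for $C < \infty$.

A \textit{graph decomposition} of $H$ is a finite directed graph whose vertices are subspaces of $H$, among them $\{0\}$ and $H$. Each edge $e$ runs from a space $e_-$ to a space $e_+ \supset e_-$ of dimension one greater, and each vertex lies on a path from $\{0\}$ to $H$. Such paths are called \textit{maximal chains}. A function on the edges is \textit{balanced} if its incoming and outgoing sums agree at each vertex other than $\{0\}$ and $H$, and its \textit{total mass} is its outgoing sum at $\{0\}$. Let us say that $\pi_i$ \textit{collapses} $e$ if $\pi_i(e_-) = \pi_i(e_+)$. A \textit{valid presentation} of the data is a graph decomposition carrying nonnegative balanced weights $\theta_i$ of total mass $\tau_i$ for which the \textit{summary weight}
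\[ \sigma(e) := \sum_{i \,:\, \pi_i \text{ does not collapse } e} \theta_i(e) \]
is balanced with total mass $1$.

The main theorem of \cite{gressman} is that $C < \infty$ if and only if a valid presentation exists. The presentations there are built by alternately interpolating between extreme exponents and splitting along critical subspaces. This gives the bound
\[ N^{-1}[(N+1)^n - 1] + 1 \]
for the number of vertices. Gressman expected that it is not sharp, and we know of no better bound in the literature. Since the use of a certificate depends on its being small enough to check, it is natural to ask for the true size.

Our answer is based on a more compact object. A \textit{filtration} of $H$ is a nondecreasing, right-continuous function $F$ from $\R$ to the subspaces of $H$ which equals $\{0\}$ near $-\infty$ and $H$ near $+\infty$. It is specified by one flag and at most $n$ real numbers. For $t \geq 0$, define a new filtration by
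\begin{equation} (T_i^t F)(s) := F(s-t) + (F(s) \cap K_i). \label{defT} \end{equation}
We call $F$ \textit{periodic} for the data if
\[ (T_N^{\tau_N} \cdots T_1^{\tau_1} F)(s) = F(s-1) \quad \text{for all } s \in \R. \]

\begin{theorem} \label{mainthm}
The following are equivalent.
\begin{enumerate}
\item[(a)] The inequality \eqref{hbl} holds with a finite constant.
\item[(b)] There is a periodic filtration.
\item[(c)] There is a valid presentation whose number of vertices is at most
\begin{equation} n + 1 + \sum_{i=1}^N r_i (n - r_i). \label{mainbound} \end{equation}
\end{enumerate}
When these hold, the filtration may be chosen with values in $\lat$. If moreover $q$ is a positive integer with $q \tau_i \in \Z$ for all $i$, then the presentation in (c) may be chosen so that all its weights are multiples of $1/q$ and it has at most $2 + (n-1) q |\tau|$ vertices.
\end{theorem}

Let $S(n,N)$ be the least integer such that all data with $\dim H = n$, at most $N$ maps, and finite constant have a valid presentation with at most $S(n,N)$ vertices. Theorem \ref{mainthm} gives $S(n,N) \leq Nn^2/4 + n + 1$. When every exponent equals $1/q$, it gives a presentation with at most $2 + (n-1)N$ vertices. The second theorem shows that the latter bound has the optimal order, and that it holds asymptotically with no assumption on the exponents.

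\begin{theorem} \label{sharpthm}
Let $n \geq 2$.
\begin{enumerate}
\item[(a)] For every integer $q \geq 1$ there are data with $N = 2q$ maps, all exponents equal to $1/q$, and finite constant, for which every valid presentation has at least $Nn/16$ vertices. In particular, $S(n,N) \geq (N-1)n/16$ for all $N$.
\item[(b)] One has $\limsup_{N \to \infty} S(n,N)/N \leq n-1$.
\end{enumerate}
\end{theorem}

Hence $(N-1)n/16 \leq S(n,N) \leq Nn$ once $N$ exceeds a threshold depending on $n$. Below that threshold, our bounds for general exponents differ by a factor of order $n$, and we do not determine the true order there.

The equivalence of (a) and (b) in Theorem \ref{mainthm} is in substance a known result of metric geometry. Filtrations modulo translation form a Euclidean building, $T_i^t$ moves points toward a point at infinity determined by $K_i$, and a periodic filtration is a closed polygon. Kapovich, Leeb, and Millson \cite[Section 4]{klm} proved that in such a building closed polygons exist exactly for semistable weighted configurations at infinity. We give an elementary proof by monotone iteration, which also yields the assertions about $\lat$ and $q$. Up to duality and normalization, the operators $T_i^t$ are also the steps in Hirai's algorithm \cite{hirai} for approximate membership in Brascamp-Lieb polytopes. For maps of rank one, periodic filtrations are closely related to the theorem of van den Heuvel and Thomass\'{e} \cite{vdht} on arranging a weighted matroid around a circle. The new point in Theorem \ref{mainthm} is that a closed polygon sweeps out a small valid presentation. The examples for Theorem \ref{sharpthm}(a) are subspace designs of Guruswami and Kopparty \cite{gk}. The proof of Theorem \ref{sharpthm}(b) uses Gressman's operations of adding and concatenating presentations, together with filtrations of Harder-Narasimhan type.

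To see how the criterion works, suppose that $F(s)$ is the span of those vectors of some basis whose assigned heights are at most $s$, and that part of this basis spans $K_i$. Then $T_i^t$ leaves the basis vectors in $K_i$ where they are and raises the others by $t$. For the Loomis-Whitney inequality in $\R^{d+1}$, each coordinate vector is raised $d$ times by $1/d$, so the filtration with all heights zero is periodic. For Young's inequality, $K_1,K_2,K_3$ are distinct lines in $\R^2$, $|\tau| = 2$, and each $\tau_i \leq 1$. Write $(L;a,b)$ for the filtration equal to $\{0\}$ below $a$, to the line $L$ on $[a,b)$, and to $\R^2$ from $b$ on. The three operators act by
\[ (K_3;0,1-\tau_2) \mapsto (K_1;1-\tau_2,\tau_1) \mapsto (K_2;\tau_1,1) \mapsto (K_3;1,2-\tau_2), \]
so the first of these filtrations is periodic.

\section{Periodic filtrations imply finiteness}
\label{construct}

In this section we prove the implications (b)$\Rightarrow$(c)$\Rightarrow$(a) of Theorem \ref{mainthm}.

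\subsection{Properties of filtrations}

The \textit{jumps} of a filtration $F$ are $a_k(F) := \min\{ s : \dim F(s) \geq k\}$ for $k = 1,\ldots,n$, and its \textit{degree} $\deg F$ is their sum. For any two filtrations,
\begin{equation} \deg F - \deg G = \int_{\R} [\dim G(s) - \dim F(s)] \, ds. \label{degree} \end{equation}
We write $F \subset G$ if $F(s) \subset G(s)$ for all $s$. In that case $a_k(F) \geq a_k(G)$ for all $k$, and $\deg F = \deg G$ only if $F = G$. The definition \eqref{defT} gives $F(s-t) \subset T_i^t F(s) \subset F(s)$ and
\begin{equation} \pi_i(T_i^t F(s)) = \pi_i(F(s-t)), \qquad T_i^t F(s) \cap K_i = F(s) \cap K_i. \label{imker} \end{equation}
The second identity shows that $T_i^{u} T_i^t = T_i^{t+u}$.

\begin{proposition} \label{gapprop}
Let $\Psi = T_{i_m}^{t_m} \cdots T_{i_1}^{t_1}$ and $t = t_1 + \cdots + t_m$. Then $\Psi$ preserves inclusion, commutes with translation in $s$, and satisfies $F(s-t) \subset \Psi F(s) \subset F(s)$. If $F$ is equal to a $k$-dimensional space $V$ throughout an interval $[c-t,c]$, then $\Psi F(c) = V$ and
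\begin{equation} \sum_{j=1}^k a_j(\Psi F) = \sum_{j=1}^k a_j(F) + \sum_{l=1}^m t_l \dim \pi_{i_l}(V). \label{gap} \end{equation}
In particular, $\deg \Psi F = \deg F + \sum_l t_l r_{i_l}$ for every $F$.
\end{proposition}
\begin{proof}
The first three properties are inherited from the factors, and they give $\Psi F(c) = V$. By \eqref{imker},
\[ \dim F(s) - \dim T_i^t F(s) = \dim \pi_i(F(s)) - \dim \pi_i(F(s-t)). \]
The right side has integral $t r_i$, so \eqref{degree} gives the formula for $\deg \Psi F$.

For \eqref{gap}, consider the filtration $F'(s) := F(s) \cap V$ of $V$, and let $\Psi'$ be formed from the restrictions of the maps to $V$. The value \eqref{defT} at $s$ involves only values of $F$ at points not exceeding $s$. Since $F' = F$ on $(-\infty,c]$, we also have $\Psi' F' = \Psi F$ there. The jumps of $F'$ and $\Psi' F'$ are therefore the first $k$ jumps of $F$ and $\Psi F$, and \eqref{gap} is the degree formula for $\Psi'$.
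\end{proof}

\subsection{Construction of the presentation}

We identify a path with the indicator function of its set of edges, and we allow paths of length zero. The next proposition attaches a balanced weight to each application of an operator $T_i^t$.

\begin{proposition} \label{stepprop}
Let $F$ be a filtration whose values lie on a maximal chain $\chain$, let $t > 0$, and fix $i$. There is a graph decomposition $\Gamma \supset \chain$ with $r_i(n-r_i)$ vertices outside $\chain$, and a nonnegative balanced weight $\theta$ on $\Gamma$ of total mass $t$, with the following properties.
\begin{enumerate}
\item The values of $T_i^t F$ lie on a maximal chain of $\Gamma$.
\item The restriction of $\theta$ to the edges not collapsed by $\pi_i$ is $\int_\R B(s) \, ds$, where $B(s)$ is a path from $T_i^t F(s)$ to $F(s)$.
\item If $t \in \delta \Z$ for some $\delta > 0$ and the jumps of $F$ lie in $c + \delta \Z$, then so do the jumps of $T_i^t F$, and $\theta/\delta$ is a sum of $t/\delta$ maximal chains.
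\end{enumerate}
\end{proposition}
\begin{proof}
For each edge $e$ of $\chain$ choose a vector in $e_+ \setminus e_-$, taking it in $K_i$ whenever possible. This is possible exactly when $e_+ \cap K_i \neq e_- \cap K_i$, which happens $n - r_i$ times. List the chosen vectors which lie in $K_i$ as $u_1,\ldots,u_{n-r_i}$ and the others as $v_1,\ldots,v_{r_i}$, each in their order along $\chain$. The $u$'s form a basis of $K_i$. Put
\[ X(\alpha,\beta) := \spn \{u_1,\ldots,u_\alpha,v_1,\ldots,v_\beta\}, \quad 0 \leq \alpha \leq n - r_i, \ 0 \leq \beta \leq r_i. \]
Let $\Gamma$ be the grid on these spaces, with horizontal edges increasing $\alpha$ by one and vertical edges increasing $\beta$ by one. It contains $\chain$ and has $(n-r_i+1)(r_i+1) = n+1+r_i(n-r_i)$ vertices. The map $\pi_i$ collapses exactly the horizontal edges.

Write $F(s) = X(\alpha(s),\beta(s))$, where $\alpha$ and $\beta$ are nondecreasing step functions. Then
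\[ T_i^t F(s) = X(\alpha(s),\beta(s-t)), \]
which proves the first property. Let $A(s)$ be the horizontal path from $F(s-t)$ to $T_i^t F(s)$, and let $B(s)$ be the vertical path from $T_i^t F(s)$ to $F(s)$. These are step functions of $s$ which vanish for large $|s|$. Define
\[ \theta := \int_\R [A(s) + B(s)] \, ds. \]
The second property is immediate. Since $A(s) + B(s)$ is a path from $F(s-t)$ to $F(s)$, the sum
\[ P(u) := \sum_{k \in \Z} [A(u+kt) + B(u+kt)] \]
is a maximal chain for every $u$. For any $c$ we have $\theta = \int_c^{c+t} P(u) \, du$, so $\theta$ is balanced with total mass $t$. Under the hypotheses of the third property, $T_i^t F$ and $P$ are constant on each interval $[c + j\delta, c + (j+1)\delta)$, $j \in \Z$, and the conclusion follows.
\end{proof}

\begin{proposition} \label{presprop}
If there is a periodic filtration $F$, then there is a valid presentation whose number of vertices is at most \eqref{mainbound}. If the exponents and the jumps of $F$ lie in $q^{-1}\Z$, it may be chosen in addition to have weights in $q^{-1}\Z$ and at most $2 + (n-1)q|\tau|$ vertices.
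\end{proposition}
\begin{proof}
Indices with $\tau_i = 0$ may be discarded. Let $F_0 := F$ and $F_i := T_i^{\tau_i} F_{i-1}$. Starting from any maximal chain through the values of $F_0$, apply Proposition \ref{stepprop} to $F_0,\ldots,F_{N-1}$ in turn, each time using the chain supplied by the preceding application. The union of the grids is a graph decomposition obeying the bound \eqref{mainbound}. It carries balanced weights $\theta_i$ of total mass $\tau_i$, whose summary weight is
\[ \sigma = \int_\R \sum_{i=1}^N B_i(s) \, ds, \]
where $B_i(s)$ is a path from $F_i(s)$ to $F_{i-1}(s)$.

Taken in the order $B_N(s),\ldots,B_1(s)$, these paths join up to form a path from $F_N(s)$ to $F_0(s)$. By periodicity, this is a path from $F(s-1)$ to $F(s)$. The expression in brackets in
\[ \sigma = \int_0^1 \left[ \sum_{k \in \Z} \sum_{i=1}^N B_i(u+k) \right] du \]
is therefore a maximal chain for every $u$, and $\sigma$ is balanced with total mass $1$.

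In the rational case, the third part of Proposition \ref{stepprop} shows that $q \theta_i$ is a sum of $q \tau_i$ maximal chains. Replace the graph by the union of these $q|\tau|$ chains, each of which has $n-1$ vertices other than $\{0\}$ and $H$.
\end{proof}

\subsection{The dimension conditions}

The implication (c)$\Rightarrow$(a) is contained in \cite{gressman}. We give a short derivation from the Bennett-Carbery-Christ-Tao theorem, using an identity which is needed again below. For a balanced weight $\varphi$, let $\varphi(V)$ denote its incoming sum at $V$. If $h$ is a function on the vertices with $h(\{0\}) = 0$ and $1 \leq k \leq n$, then
\begin{equation} \sum_{\dim e_+ \leq k} \varphi(e) [h(e_+) - h(e_-)] = \sum_{\dim V = k} \varphi(V) h(V), \label{parts} \end{equation}
because the terms at vertices of dimensions $1,\ldots,k-1$ cancel. Taking $h = 1$ away from $\{0\}$ shows that $\sum_{\dim V = k} \varphi(V)$ is the total mass of $\varphi$.

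\begin{proposition} \label{dimprop}
Data with a valid presentation satisfy \eqref{dimcond} and \eqref{scaling}.
\end{proposition}
\begin{proof}
Fix a subspace $U$ and set $h(V) := \dim (V \cap U)$ and $h_i(V) := \dim \pi_i(V \cap U)$. If $\pi_i$ does not collapse $e$, then $e_- \cap K_i = e_+ \cap K_i$, so $h$ and $h_i$ have the same increment along $e$. If $\pi_i$ collapses $e$, the increment of $h_i$ is nonnegative, and it is zero when $U = H$. Hence
\[ \sigma(e) [h(e_+) - h(e_-)] \leq \sum_{i=1}^N \theta_i(e) [h_i(e_+) - h_i(e_-)], \]
with equality when $U = H$. Sum over $e$ and use \eqref{parts} with $k = n$.
\end{proof}

\section{Existence of periodic filtrations}
\label{exist}

\begin{proposition} \label{existprop}
Suppose that \eqref{scaling} holds and that \eqref{dimcond} holds for all $V \in \lat$. Then there is a periodic filtration with values in $\lat$. If the exponents lie in $q^{-1}\Z$, its jumps may be taken to lie in $q^{-1}\Z$.
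\end{proposition}
\begin{proof}
Put $t := |\tau| > 0$ and $\Phi F(s) := (T_N^{\tau_N} \cdots T_1^{\tau_1} F)(s+1)$, so that the periodic filtrations are the fixed points of $\Phi$. By Proposition \ref{gapprop} and \eqref{scaling}, $\Phi$ preserves degree. It is therefore enough to find a filtration with $\Phi F \subset F$.

Let $E(s)$ be $\{0\}$ for $s < 0$ and $H$ for $s \geq 0$, and define
\begin{equation} G_0 := E, \qquad G_{m+1}(s) := E(s) + \Phi G_m(s). \label{iteration} \end{equation}
These filtrations take values in $\lat$. As $\Phi$ preserves inclusion, induction gives $G_m \subset G_{m+1}$. We claim that
\begin{equation} a_1(G_m) > -nt-1 \quad \text{for all } m. \label{bounded} \end{equation}
This is true for $m = 0$; assume it for some $m$. One of the $n+1$ intervals $(-(j+1)t,-jt]$, $j = 0,\ldots,n$, contains no jump of $G_m$. So there is $c \in [-nt,0]$ such that $G_m$ has a constant value $V \in \lat$ on $[c-t,c]$. On $(-\infty,c-1]$ we have $E = \{0\}$ and hence $G_{m+1} = \Phi G_m$. In particular $G_{m+1}(c-1) = V$, by Proposition \ref{gapprop}.

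If $V = \{0\}$, this proves \eqref{bounded} for $m+1$. Otherwise let $k := \dim V$. The first $k$ jumps of $G_{m+1}$ are those of $\Phi G_m$, so \eqref{gap} and \eqref{dimcond} give
\[ \sum_{j=1}^k [a_j(G_{m+1}) - a_j(G_m)] = \sum_{i=1}^N \tau_i \dim \pi_i(V) - k \geq 0. \]
No term on the left is positive, because $G_m \subset G_{m+1}$. Thus every term vanishes, and $a_1(G_{m+1}) = a_1(G_m)$. This proves \eqref{bounded}.

For each $s$, the increasing sequence $G_m(s)$ is eventually equal to a space $G_\infty(s) \in \lat$. The function $G_\infty$ is nondecreasing, so it has finitely many values. It is $H$ for $s \geq 0$, and by \eqref{bounded} it is $\{0\}$ for $s \leq -nt-1$. Its right-continuous modification $F$ is therefore a filtration.

The space $\Phi G(s)$ is obtained by a fixed sequence of sums and intersections from the kernels and the values of $G$ at finitely many fixed translates of $s$. We may thus let $m \to \infty$ in the inclusion $\Phi G_m(s) \subset G_{m+1}(s)$, and then take limits from the right in $s$. The result is $\Phi F \subset F$, as required. If the exponents lie in $q^{-1}\Z$, then every $G_m$ is constant on the intervals $[j/q,(j+1)/q)$, and so is $F$.
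\end{proof}

By the Bennett-Carbery-Christ-Tao theorem, statement (a) of Theorem \ref{mainthm} is equivalent to \eqref{dimcond} and \eqref{scaling}. Propositions \ref{existprop}, \ref{presprop}, and \ref{dimprop} therefore prove Theorem \ref{mainthm}.

\section{Data without small presentations}

We now prove Theorem \ref{sharpthm}(a). Let $H$ be the space of real polynomials of degree less than $n$, with any inner product, and let $m := \lfloor n/2 \rfloor$. For $i = 1,\ldots,2q$, let $r_i$ be $m$ if $i$ is odd and $n-m$ if $i$ is even, and set
\[ \pi_i(p) := (p(i),p'(i),\ldots,p^{(r_i-1)}(i)), \qquad \tau_i := 1/q. \]
A nonzero element of $H$ has fewer than $n$ zeros counted with multiplicity, so each map $(\pi_{2j-1},\pi_{2j}) : H \to \R^n$ is an isomorphism. Thus $\dim V \leq \dim \pi_{2j-1}(V) + \dim \pi_{2j}(V)$, with equality for $V = H$. Averaging in $j$ gives \eqref{dimcond} and \eqref{scaling}, so the constant is finite.

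The Wronskian argument of Guruswami and Kopparty \cite{gk} shows that if $1 \leq k = \dim V \leq m$, then
\begin{equation} \sum_{i=1}^{2q} \dim (V \cap K_i) \leq \frac{2mk}{m-k+1}. \label{design} \end{equation}
Indeed, the Wronskian of a basis of $V$ is a nonzero polynomial of degree at most $k(n-1) \leq 2mk$, and a change of basis multiplies it by a nonzero constant. If $d$ of the basis elements lie in $K_i$, then $d$ columns of the Wronskian matrix are divisible by $(x-i)^{m-k+1}$. The Wronskian therefore vanishes at $i$ to order at least $(m-k+1) \dim (V \cap K_i)$, and \eqref{design} follows.

Take any valid presentation, and let $\nu_k$ be its number of vertices of dimension $k$. Apply \eqref{parts} to $\theta_i$ with $h(V) = \dim \pi_i(V)$ and sum over $i$ to get
\[ \sum_{\dim V = k} \sum_{i} \theta_i(V) \dim \pi_i(V) = \sum_{\dim e_+ \leq k} \sigma(e) = k. \]
Since $\sum_{\dim V = k} \sum_i \theta_i(V) = |\tau| = 2$, it follows that
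\[ \sum_{\dim V = k} \sum_i \theta_i(V) \dim (V \cap K_i) = 2k - k = k. \]
Each $\theta_i(V)$ is at most $1/q$, so \eqref{design} yields $\nu_k \geq q(m-k+1)/(2m)$ for $1 \leq k \leq m$. Consequently
\[ \sum_{k=1}^m \nu_k \geq \frac{q(m+1)}{4} \geq \frac{qn}{8} = \frac{Nn}{16}, \]
which is the assertion of Theorem \ref{sharpthm}(a).

\section{Presentations for many maps}

This section proves Theorem \ref{sharpthm}(b). By Proposition \ref{stepprop}, applying $T_i^t$ costs only one chain when the jumps of the filtration differ by multiples of $t$. We will use nearly all the weight in steps of this kind. The necessary rounding leaves the summary weight slightly unbalanced, and the imbalance is then removed exactly with a small reserve of weight set aside in advance.

\subsection{Systems and semistable weights}

A \textit{system} with masses $w \in [0,\infty)^N$ is a graph decomposition with nonnegative balanced weights $\theta_i$ of total mass $w_i$. Its \textit{defect} is the function on subspaces $V \neq \{0\},H$ given by the outgoing sum minus the incoming sum of the summary weight at $V$. We write $[V]$ for the unit mass at $V$, with the convention that $[V] = 0$ when $V$ is $\{0\}$ or $H$. Systems can be multiplied by nonnegative scalars, and added by taking the union of their graphs. Masses and defects are linear under these operations.

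If the defect is zero, then by \eqref{parts} the summary weight has total mass $\mu := n^{-1} \sum_i w_i r_i$. We call $\mu$ the \textit{slope} of $w$. Define
\[ \Delta_w(V) := \sum_{i=1}^N w_i \left( n \dim \pi_i(V) - r_i \dim V \right). \]
We call $w$ \textit{semistable} if $\Delta_w \geq 0$. A subspace $V$ is then \textit{tight} if $\Delta_w(V) = 0$, and $w$ is \textit{stable} if only $\{0\}$ and $H$ are tight. Only finitely many linear forms $w \mapsto \Delta_w(V)$ occur, so the semistable vectors form a polyhedral cone $\Sigma \subset [0,\infty)^N$.

Every $w \in \Sigma$ has a system of defect zero with at most
\begin{equation} n + 1 + n^2 \, \# \supp w \label{crude} \end{equation}
vertices. If $\mu > 0$, this follows from Theorem \ref{mainthm} applied to the nonzero entries of $w/\mu$. If $\mu = 0$, every map of positive weight vanishes and one chain suffices.

We also use concatenation, as in \cite[Section 3]{gressman}. Let $\{0\} = W_0 \subsetneq \cdots \subsetneq W_m = H$, and equip $W_l/W_{l-1}$ with the induced maps to $\pi_i(W_l)/\pi_i(W_{l-1})$. An edge between $W_{l-1}$ and $W_l$ is collapsed by $\pi_i$ exactly when its image is collapsed by the induced map. Suppose that each quotient has a system with masses $w$ and defect zero, and let $\mu_l$ be the slope of $w$ on the $l$-th quotient. Lifting these systems to $H$ and joining them end to end gives a system with masses $w$ and defect
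\begin{equation} \sum_{l=1}^{m-1} (\mu_{l+1} - \mu_l) [W_l]. \label{concat} \end{equation}

The facts we need about $\Sigma$ follow from standard uncrossing and dimension counts.

\begin{proposition} \label{coneprop}
There are positive integers $Q$ and $h$, depending only on $n$, for which the following hold.
\begin{enumerate}
\item Every $w \in \Sigma$ is a nonnegative combination of at most $N$ integer vectors $v \in \Sigma$ with $|v| \leq Q$.
\item If a finite family of such integer vectors has stable sum, then so does a subfamily with at most $h$ members.
\item Suppose $w = w^1 + \cdots + w^p$ with each $w^l \in \Sigma$, and that $(w^1,\ldots,w^p)$ satisfies $L$ given affine equations. Then there is such a decomposition of $w$, satisfying the same equations, with
\[ \sum_{l=1}^p \# \supp w^l \leq N + p(n-1) + L. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $w \in \Sigma$, and let $d(V)$ be the vector of coefficients $n \dim \pi_i(V) - r_i \dim V$ for $i \in \supp w$. We first show that the vectors $d(V)$ with $V$ tight span a space of dimension at most $n-1$. Each coordinate satisfies
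\[ d(U+V) + d(U \cap V) \leq d(U) + d(V). \]
If $U$ and $V$ are tight, pairing with $w$ shows that $U+V$ and $U \cap V$ are tight and that equality holds in every coordinate. Let $\{0\} = V_0 \subsetneq \cdots \subsetneq V_m = H$ be a flag of tight spaces which cannot be refined by another tight space. For tight $U$,
\[ d(U \cap V_l) - d(U \cap V_{l-1}) = d((U \cap V_l) + V_{l-1}) - d(V_{l-1}), \]
and $(U \cap V_l) + V_{l-1}$ is $V_{l-1}$ or $V_l$. Summing over $l$ and using $d(V_0) = d(V_m) = 0$ puts $d(U)$ in the span of $d(V_1),\ldots,d(V_{m-1})$.

If $w$ generates an extreme ray of $\Sigma$, this span has dimension $\# \supp w - 1$. The ray is therefore determined by equations in at most $n$ unknowns with integer coefficients bounded by $n^2$, and it has an integer generator of size bounded in terms of $n$. Carath\'{e}odory's theorem gives the first assertion.

For the third, the decompositions in question form a nonempty polytope; choose a vertex. Consider perturbations of its nonzero coordinates which preserve the sum $w$, the $L$ given equations, and the tightness of each space that is tight for some $w^l$. These requirements amount to at most $N + L + p(n-1)$ linear conditions. At a vertex they have no nonzero solution, which bounds the number of nonzero coordinates.

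For the second, note that a space is tight for a sum of semistable vectors exactly when it is tight for each of them. Identify $H$ with $\R^n$ and let $X$ be an $n \times k$ matrix of rank $k$, where $1 \leq k < n$. Its column space is tight for an integer vector $v \in \Sigma$ of slope $\mu$ exactly when the block diagonal matrix with $v_i$ copies of $\pi_i X$ for each $i$ has rank at most $k\mu$. When $|v| \leq Q$, this is the vanishing of certain minors, which are polynomials in $X$ of degree at most $nQ$. The dimension of the space of all such polynomials is bounded in terms of $n$. Hence a subfamily of bounded size has, for every $k$, minors with the same linear span as those of the whole family. It therefore has the same common tight spaces.
\end{proof}

\subsection{Removing a small defect}

\begin{proposition} \label{absorbprop}
Given $n \geq 2$ and $R \geq 1$, there is $D = D(n,R) \geq 1$ with the following property. If $b$ is a stable integer vector with $|b| \leq R$, $V$ is a subspace other than $\{0\}$ and $H$, and $0 \leq c \leq 1/D$, then there is a system with masses $b$, defect $-c[V]$, and at most $D$ vertices.
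\end{proposition}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $n$ and $R$. It suffices to construct a system of bounded size with defect $-[V]$ and masses $tb$ for some bounded $t$. We can then multiply it by $c$ and add $1 - ct$ times a system with masses $b$ and defect zero, whose size is bounded by \eqref{crude}.

Let $k := \dim V$. The positive number
\[ \psi(V) := \frac{\Delta_b(V)}{k(n-k)} \]
belongs to a finite set depending only on $n$ and $R$. We use induction on its position in this set.

Construct a flag $\{0\} = W_0 \subsetneq \cdots \subsetneq W_p = V$ by choosing $W_l$, among the spaces with $W_{l-1} \subsetneq W_l \subset V$, to minimize the slope $\mu_l$ of $b$ on $W_l/W_{l-1}$. Continue in the same manner from $W_p = V$ up to $W_m = H$. By minimality, $b$ is semistable on each quotient. Also $\mu_l \leq \mu_{l+1}$ for $l \neq p$, because the slope on $W_{l+1}/W_{l-1}$ is a weighted average of these two numbers and is at least $\mu_l$. It follows that $\mu_p$ is at least the slope on $V$ and that $\mu_{p+1}$ is at most the slope on $H/V$. Stability now gives $\mu_p > \mu_{p+1}$. The slopes lie in $[0,R]$ and have denominators at most $n$, so $\mu_p - \mu_{p+1} \geq n^{-2}$.

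By \eqref{crude} and concatenation, there is a system of bounded size with masses $b$ and defect \eqref{concat}. Its coefficient at $V$ is at most $-n^{-2}$, and its other coefficients lie in $[0,R]$. The monotonicity of the slopes says that $\Delta_b(W_l)$ is a convex function of $\dim W_l$ on each of the ranges $0 \leq l \leq p$ and $p \leq l \leq m$. Since $\Delta_b$ vanishes at $\{0\}$ and $H$,
\[ \frac{\Delta_b(W_l)}{\dim W_l} \leq \frac{\Delta_b(V)}{k} \quad (0 < l < p), \qquad \frac{\Delta_b(W_l)}{n - \dim W_l} \leq \frac{\Delta_b(V)}{n-k} \quad (p < l < m). \]
In both cases $\psi(W_l) < \psi(V)$. By induction, all terms of \eqref{concat} with $l \neq p$ can be cancelled by adding bounded nonnegative multiples of systems already constructed. (For the least value of $\psi$ there are no such terms.) Dividing by $\mu_p - \mu_{p+1}$ gives defect $-[V]$. The induction has bounded depth, so the size and the factor $t$ are bounded.
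\end{proof}

\subsection{Systems with small defect}

Two preliminary facts are needed. The first allows many weights to share one chain without creating a negative defect.

\begin{proposition} \label{chainprop}
For every list of indices $i_1,\ldots,i_m$, there are a maximal chain and at most $n-1$ positions in the list, called pivots, with the following property. Let $t_1,\ldots,t_m \geq 0$ satisfy $t_l \geq \sum_{j > l} t_j$ at each pivot $l$. Then the system obtained by adding $t_l$ times the chain to $\theta_{i_l}$, for every $l$, has nonnegative defect with sum at most $\sum_l t_l$.
\end{proposition}
\begin{proof}
Begin with the flag $\{0\} \subset H$. At stage $l$, insert $U + (W \cap K_{i_l})$ between each pair of consecutive spaces $U \subset W$, discarding repetitions. The map $\pi_{i_l}$ collapses every edge between $U$ and this space, and no edge between this space and $W$. After stage $m$, refine to a maximal chain. The pivots are the stages at which a new space appears.

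Consider a vertex other than $\{0\}$ and $H$. At each stage $l$ before it appears, $\pi_{i_l}$ collapses both or neither of its two edges, and so contributes nothing to the defect there. If the vertex appears only in the final refinement, its defect is therefore zero. If it appears at stage $l$, then $\pi_{i_l}$ collapses only its incoming edge, and its defect is at least $t_l - \sum_{j>l} t_j \geq 0$. The sum of the defects is the summary weight of the last edge minus that of the first, which is at most $\sum_l t_l$.
\end{proof}

For a filtration $F$, define the nonnegative function
\[ \ell(F) := \int_\R [F(s)] \, ds. \]
It is supported on at most $n-1$ subspaces, and its sum is $a_n(F) - a_1(F)$. By the second part of Proposition \ref{stepprop}, the weight constructed there, regarded as a system in which only $\theta_i$ is nonzero, has defect
\begin{equation} \ell(T_i^t F) - \ell(F). \label{stepdefect} \end{equation}
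The second fact controls $\ell$ along a long sequence of steps. A \textit{round} of length $t$ is a product $T_{i_m}^{t_m} \cdots T_{i_1}^{t_1}$ with $\sum_l t_l = t$ for which the vector with entries $w_i = \sum_{l : i_l = i} t_l$ is semistable. Recall that $E$ is the filtration with all jumps at zero.

\begin{proposition} \label{spreadprop}
If $F$ is obtained from $E$ by any finite sequence of rounds of length $t > 0$, then $a_n(F) - a_1(F) \leq 2n^2 t$.
\end{proposition}
\begin{proof}
Put $p_k := \sum_{j \leq k} a_j(F) - (k/n) \deg F$, so that $p_0 = p_n = 0$. We show that the inequalities
\[ p_k \geq -(n+1) t k(n-k), \qquad 0 \leq k \leq n, \]
which hold for $E$, are preserved by a round. A round raises each jump by an amount in $[0,t]$, so it lowers $p_k$ by at most $nt$. We need therefore consider only those $k$ with $0 < k < n$ for which $p_k$ exceeds its lower bound by less than $nt$. For these,
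\[ a_{k+1}(F) - a_k(F) = p_{k+1} + p_{k-1} - 2p_k > 2(n+1)t - 2nt > t. \]
Thus $F$ equals a $k$-dimensional space $V$ on a closed interval of length $t$. By \eqref{gap}, the round changes $p_k$ by $\Delta_w(V)/n \geq 0$. This proves the inequalities, and the proposition follows from $a_n(F) - a_1(F) = -p_{n-1} - p_1$.
\end{proof}

\begin{proposition} \label{approxprop}
Let $\varepsilon > 0$, and let $N$ be sufficiently large in terms of $n$ and $\varepsilon$. For every $w \in \Sigma$ there is a system with masses $w$ and at most $(n-1+\varepsilon)N$ vertices whose defect is nonnegative, is supported on at most $\varepsilon N$ vertices, and has sum at most $\varepsilon |w|$.
\end{proposition}
\begin{proof}
We may assume $|w| = 1$. Fix a large integer $M$ and put $\rho := 1 + 2^{-n}/M$. Asymptotic notation refers to $N \to \infty$ and depends only on $n$ and $M$.

Apply the third part of Proposition \ref{coneprop} to the decomposition of $w$ into $M$ equal parts. This gives $w = w^1 + \cdots + w^M$ with $w^l \in \Sigma$, $|w^l| = 1/M$, and at most $N + Mn$ nonzero entries in all. Cut each nonzero entry $w_i^l$ into as few pieces of size at most $N^{-1/2}$ as possible, and call these pieces \textit{items}. There are at most $N + o(N)$ items. For each $l$ separately, sort the items of $w^l$ by weight into the bins $[\rho^j,\rho^{j+1})$, $j \in \Z$. Within each bin form as many disjoint \textit{batches} of $M$ items as possible.

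\textit{Items outside the batches.} For each $l$ there are fewer than $M$ of these in each bin, so their total weight is $O(N^{-1/2})$. Choose an integer $L$ with $\rho^{L-1} \geq 2$. By taking at most one item per bin, from bins whose indices are congruent modulo $L$, we can arrange them in $O(1)$ lists in which each weight is at most half the preceding one. Place each list on one chain by Proposition \ref{chainprop}.

\textit{Equalizing a batch.} Let $t$ be the lower endpoint of the bin containing the batch. Since the batch has weight at least $Mt$,
\begin{equation} \sum_{\text{batches}} t \leq 1/M. \label{batchsum} \end{equation}
List its items in any order, and take the chain and pivots of Proposition \ref{chainprop}. On this chain place weight $2^{-j}t$ from the $j$-th pivot, and the excess over $t$ from every other item. These excesses sum to at most $M(\rho-1)t = 2^{-n}t$, so the hypothesis of that proposition holds. Place the remaining weight of each pivot on a maximal chain through its kernel $K_i$; the resulting defect is that weight times $[K_i]$. We have now placed weight at most $2nt$ from the batch. The resulting defect is nonnegative, is supported on at most $2n$ vertices, and has sum at most $2nt$. Each item other than a pivot has exactly weight $t$ left.

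\textit{The remaining weight.} Start with the filtration $Y = E$ and go through the batches, first those of $w^1$, then those of $w^2$, and so on. At the start of a batch, keep $a_1(Y)$ and a maximal chain through the values of $Y$ fixed, and round each gap $a_{k+1}(Y) - a_k(Y)$ down to a multiple of $t$. This gives a filtration $\widetilde{Y}$ whose jumps have each moved by at most $nt$. The function $\ell(Y) - \ell(\widetilde{Y})$ is nonnegative, is supported on at most $n$ vertices, and has sum at most $nt$. Starting from $\widetilde{Y}$, apply $T_i^t$ for each remaining item of the batch, where $i$ is its index, and call the result $Y$. By the third part of Proposition \ref{stepprop}, each application places its item on a single chain. By \eqref{stepdefect}, these chains have total defect
\[ \ell(Y^*) + \sum_{\text{batches}} \left( \ell(Y) - \ell(\widetilde{Y}) \right) \geq 0, \]
where $Y^*$ is the final filtration.

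To estimate $\ell(Y^*)$, let $X^*$ be obtained from $E$ by applying all items with their full weights and with no rounding. Use the same order, inserting each omitted item anywhere among the items of its own $w^l$. This is a sequence of $M$ rounds of length $1/M$, so $a_n(X^*) - a_1(X^*) \leq 2n^2/M$ by Proposition \ref{spreadprop}. Compare the two sequences in the metric
\[ \operatorname{dist}(F,G) := \inf \{ c \geq 0 : F(s-c) \subset G(s) \subset F(s+c) \text{ for all } s \}. \]
Every $T_i^t$ is nonexpansive, since it preserves inclusion and commutes with translations. Also $T_i^{t+u} = T_i^u T_i^t$ and $\operatorname{dist}(T_i^u F,F) \leq u$. Hence $\operatorname{dist}(X^*,Y^*)$ is at most the total omitted weight plus the total displacement due to rounding. By \eqref{batchsum}, this is at most $3n/M + o(1)$. Corresponding jumps differ by at most this distance, so $\ell(Y^*)$ has sum at most $(2n^2+6n)/M + o(1)$.

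Add together all the weighted chains constructed above. The resulting system has masses $w$. Its defect is nonnegative, is supported on at most $3nN/M + o(N)$ vertices, and has sum at most $(2n^2+9n)/M + o(1)$. We have used at most one chain per item, one more per batch, and $O(1)$ others, so there are at most $(n-1)(1+1/M)N + o(N)$ vertices. Choosing $M$ large in terms of $n$ and $\varepsilon$ completes the proof.
\end{proof}

\subsection{The asymptotic bound}

We can now prove Theorem \ref{sharpthm}(b). Let $\gamma_n := \limsup_{N \to \infty} S(n,N)/N$. Theorem \ref{mainthm} shows that $\gamma_n < \infty$ and $\gamma_1 = 0$. Let $n \geq 2$, assume that $\gamma_k \leq k-1$ for $k < n$, and suppose for a contradiction that $\gamma_n > n-1$. Take $Q$ and $h$ from Proposition \ref{coneprop} and $D = D(n,hQ)$ from Proposition \ref{absorbprop}. Fix $\eta \in (0,1)$ with
\begin{equation} n - 1 + \eta (1 + n^2 + D) < \gamma_n, \label{eta} \end{equation}
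and put $\beta := \eta/(4Q)$. We will show that for large $N$, all data with $N$ maps and finite constant have a valid presentation with at most $\gamma' N$ vertices, for a fixed $\gamma' < \gamma_n$. This contradicts the definition of $\gamma_n$. All error terms below are uniform in the data.

Let $J$ consist of the indices of the $\lceil \eta N \rceil$ largest exponents. If one of these exponents is zero, \eqref{crude} and \eqref{eta} already give the required bound. Otherwise rescale $\tau$ to a vector $w \in \Sigma$ with $w_i \geq 1$ for $i \in J$ and $w_i \leq 1$ for $i \notin J$. It suffices to find a small system with masses $w$ and defect zero.

Write $w = \sum_j \lambda_j v^j$ as in the first part of Proposition \ref{coneprop}. Divide each $\lambda_j v^j$ into $\lfloor \lambda_j/\beta \rfloor$ copies of $\beta v^j$, called \textit{units}, and a remainder. The remainders have total weight at most $N \beta Q = \eta N/4$. A \textit{reserve} is a collection of at most $h$ units with stable sum. Remove disjoint reserves until either $m := \lfloor \eta N/h \rfloor$ have been removed or no further reserve exists. The removed units have total weight at most $m h \beta Q \leq \eta N/4$.

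\textit{Case 1: fewer than $m$ reserves are found.} Let $w'$ be the sum of the units which are left, and let $w'' := w - w'$. Both lie in $\Sigma$, and $|w''| \leq \eta N/2$. By the second part of Proposition \ref{coneprop}, some $V$ of dimension $k$, with $0 < k < n$, is tight for $w'$. Moreover,
\[ \sum_{i \in J} \frac{w_i'}{w_i} \geq \# J - |w''| \geq \frac{\eta N}{2}. \]
Apply the third part of Proposition \ref{coneprop} to $w = w' + w''$, preserving the value of this sum and the equation $\Delta_{w'}(V) = 0$. The sizes $N'$ and $N''$ of the new supports satisfy $N' + N'' \leq N + 2n$. Also $N' \geq \eta N/2$, since each ratio $w_i'/w_i$ is at most $1$.

Because $V$ is tight, $w'$ is semistable on both $V$ and $H/V$, with equal slopes. By \eqref{concat}, systems of defect zero on these two spaces concatenate to one of defect zero on $H$. Choose both as small as possible, and add a smallest system of defect zero for $w''$. The number of vertices is at most
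\begin{align*}
(\gamma_k + \gamma_{n-k}) N' + \gamma_n N'' + o(N) & \leq (n-2) N' + \gamma_n (N - N') + o(N) \\
& \leq (\gamma_n - \eta/2) N + o(N).
\end{align*}

\textit{Case 2: $m$ reserves are found.} What remains of $w$ after their removal has the form $\sum_j \lambda_j' v^j$ with $0 \leq \lambda_j' \leq \lambda_j$. Write it as $w' + w''$, where $w'$ collects the terms with $\supp v^j \subset J$. By \eqref{crude}, $w'$ has a system of defect zero with at most $\eta n^2 N + O(1)$ vertices. Each $v^j$ occurring in $w''$ has an entry at least $1$ outside $J$. The corresponding $\lambda_j'$ therefore sum to at most $\sum_{i \notin J} w_i \leq N$, and $|w''| \leq QN$.

Apply Proposition \ref{approxprop} to $w''$ with a fixed $\varepsilon \in (0,\eta]$ so small that $\varepsilon(1 + QD/\beta) < \eta/h$. The resulting defect is a sum of at most
\[ \varepsilon N + \varepsilon Q N D/\beta \leq m \]
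terms $c[V]$ with $0 \leq c \leq \beta/D$, provided $N$ is large. Each reserve has sum $\beta b$, where $b$ is a stable integer vector with $|b| \leq hQ$. By Proposition \ref{absorbprop}, one reserve cancels one of these terms using at most $D$ vertices. For unused reserves, apply the same proposition with $c = 0$. The sum of all these systems has masses $w$, defect zero, and at most
\[ \left( n - 1 + \eta(1 + n^2 + D) \right) N + O(1) \]
vertices.

By \eqref{eta}, the coefficient of $N$ in each case is a fixed number less than $\gamma_n$. This is the desired contradiction, and Theorem \ref{sharpthm} is proved.

\section{Closing Comments}
\begin{enumerate}
\item The main question left open is whether $S(n,N) = O(Nn)$ for all $n$ and $N$. For fixed $N$ and $n \to \infty$, our results leave open every order of growth between $n$ and $n^2$. The threshold for $N$ which comes from the proof of Theorem \ref{sharpthm}(b) is very large, and we have not tried to estimate it.
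\item Gressman \cite{gressman} raised the question of a canonical presentation. Once the maps are ordered, the filtration of Proposition \ref{existprop} is canonical: it is the smallest periodic filtration with $F(0) = H$, since any other contains every $G_m$ in \eqref{iteration}. The filtrations $F_0,\ldots,F_N$ derived from it have at most $N(n-1)+2$ values in all, each in $\lat$. These are the only vertices of the presentation that need to be specified. By \eqref{imker}, the paths $A(s)$ and $B(s)$ can be replaced by any fixed choice of paths with the same endpoints without affecting validity.
\item Propositions \ref{presprop}, \ref{dimprop}, and \ref{existprop} show by linear algebra alone that \eqref{dimcond} and \eqref{scaling} are equivalent to the existence of a valid presentation, as was anticipated in \cite{gressman}. This equivalence and the size bounds of Theorem \ref{mainthm} therefore hold over every field.
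\item For exponents in $q^{-1}\Z$ and finite constant, the iteration \eqref{iteration} becomes stationary after at most $qn(n|\tau|+1)$ steps. Indeed, each change lowers the degree by at least $1/q$, and \eqref{bounded} bounds the degree from below. Our bounds count subspaces and do not control the number of digits in their coordinates. For bit complexity in terms of a common denominator of the exponents, see \cite{ggow}.
\end{enumerate}

\end{document}
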